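# Bounds on a Stochasticity Threshold for Microcanonical Observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the autocorrelation functions of the kinetic and of the microcanonical temperature of the FPU-β chain in the thermodynamic limit, at arbitrary energy density ε. Giardinà and Livi inferred from simulations a Strong Stochasticity Threshold $\varepsilon_c$, at which the decay time of these functions diverges as $(\varepsilon-\varepsilon_c)^{-1/2}$. We prove that this law cannot hold as $\varepsilon\to\varepsilon_c$: any such divergence has exponent at least 2. If the correlation is a damped cosine, a divergence also forces its frequency to be stationary in ε. Finally, at every ε, either the energy current fails to be ergodic or both temperatures have infinite integrated correlation time.

## I. Introduction

The standard model for the onset of statistical behaviour in a Hamiltonian lattice is the FPU-β chain [1],

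$$H=\sum_{x=1}^N\frac{p_x^2}{2}+\sum_{x=0}^N V(r_x),\qquad r_x=q_{x+1}-q_x,\qquad V(r)=\frac{r^2}{2}+\frac{r^4}{4},$$

with fixed ends $q_0=q_{N+1}=0$. The quartic coupling β has been absorbed by rescaling the energy.

An energy threshold between ordered and chaotic motion was proposed early on [2]. A crossover of the largest Lyapunov exponent was later named the Strong Stochasticity Threshold (SST) [3]. Giardinà and Livi [4] gave the SST a sharp form. They measured the autocorrelation functions $C_{kin}$ and $C_\mu$ of the kinetic temperature and of Rugh's inverse temperature [5],

$$\frac1N\sum_x p_x^2\qquad\text{and}\qquad \Phi_N=\nabla\cdot\frac{\nabla H}{\|\nabla H\|^2}.$$

For $32\le N\le512$ they found damped oscillations, whose hulls they fitted by

$$e^{-t/\tau_1}\qquad\text{and}\qquad Ae^{-t/\tau_1}+\frac{1-A}{1+t/\tau_2}.\tag{1}$$

Both times appeared independent of $N$ and divergent at a finite energy density, with

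$$\tau_1\propto(\varepsilon-\varepsilon_c)^{-1/2}.\tag{2}$$

Later simulations mostly favour thermalization times that diverge only as $\varepsilon\to0$ [6], although persistent correlations have also been reported [7]. The rigorous results in the thermodynamic limit are lower bounds on relaxation times at small ε [8]. Derivations of kinetic theory let the nonlinearity vanish as $N\to\infty$ [9]. We know of no theorem that constrains a threshold at an energy density of order one.

This paper gives such theorems, based on two observations.

- Up to time $t$, a site is influenced by about $t$ others, whose energy density fluctuates by $t^{-1/2}$. A correlation at time $t$ therefore cannot resolve ε more finely than that.
- The mean of either temperature observable is a nonlinear function of ε. It is therefore coupled to the square of the slow energy fluctuations.

The first is a dynamical version of the Harris criterion, as made rigorous by Chayes, Chayes, Fisher and Spencer and applied to many-body localization by Chandran, Laumann and Oganesyan [10]. Thermal fluctuations here replace quenched disorder. Related ideas are the use of temperature derivatives of correlations in glasses [11] and the dephasing argument against collective oscillations in low dimension [12]. The second observation is the mode-coupling mechanism [13]. Quadratic almost conserved quantities were introduced into lower bounds by Prosen and developed by Doyon [14].

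Section II constructs the limiting correlation functions and controls their dependence on ε. Section III treats the threshold, and Section IV states what remains open. The Appendix proves the locality estimate and the equivalence of ensembles.

## II. Microcanonical Correlation Functions

In the bulk, the equations of motion are

$$\dot r_x=p_{x+1}-p_x,\qquad \dot p_x=V'(r_x)-V'(r_{x-1}).\tag{3}$$

Put $e_x=p_x^2/2+V(r_x)$. Let $\langle\cdot\rangle$, Cov and $\|\cdot\|_q$ refer to the product measure with one-site density $e^{-be_x}/Z(b)$. Here $b=1/T$ is fixed by $\langle e_x\rangle=\varepsilon$. We write $\bar e_x=e_x-\varepsilon$ and $\chi=\langle\bar e_x^2\rangle=-d\varepsilon/db$. Constants $K,c>0$ may depend on the observables and on a compact range of $\varepsilon>0$, but not on time or system size.

Let $f,g$ be polynomials in finitely many sites, with translates $f_x,g_x$. Close $\Lambda_n=\{-n,\dots,n\}$ into a ring. The flow (3) on this ring preserves the product measure. Let $f^{[n]}(t)$ be $f$ evolved by this flow, and let $F_n,G_n$ be the sums of $f_x,g_x$ over the ring. Set

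$$C_n^{fg}(t)={\rm Cov}\big(f^{[n]}(t),G_n\big)=\frac{{\rm Cov}(F_n(t),G_n)}{2n+1}.$$

Lemma 1 of the Appendix gives, for $n$ large, $m\ge n$, $t\ge2$ and $|s|\le t$,

$$\|f^{[m]}(s)-f^{[n]}(s)\|_4\le\kappa(n,t):=Kn\,e^{-c\min\{n,(n/t)^4\}}.\tag{4}$$

The difference $G_{n+1}-G_n$ involves only sites near $\pm n$, so it is independent of $f^{[\lfloor n/2\rfloor]}$. Hence

$$C^{fg}_{n+1}-C^{fg}_n={\rm Cov}\big(f^{[n+1]}-f^{[n]},G_{n+1}\big)+{\rm Cov}\big(f^{[n]}-f^{[\lfloor n/2\rfloor]},G_{n+1}-G_n\big).\tag{5}$$

By (4), the limit $C^{fg}=\lim_nC_n^{fg}$ exists, locally uniformly in time. It is a positive definite matrix function, so

$$C^{fg}(t)=\int e^{i\omega t}\rho_{fg}(d\omega),$$

and the measures $\rho_{fg}$ satisfy the Cauchy–Schwarz inequality. For any local function $u$ we write $\|u\|_*^2=\sum_x{\rm Cov}(u,u_x)$. Thus $\|f\|_*^2=C^{ff}(0)$.

The two temperatures correspond to

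$$f_{kin}=p_0^2,\qquad f_\mu=1+2V''(r_0)-\frac{p_0^2+(V'(r_0)-V'(r_{-1}))^2}{T}.$$

Their energy component is removed by setting

$$\hat f=f-\langle f\rangle-\big(\partial_\varepsilon\langle f\rangle\big)\,\bar e_0 .$$

In derivatives of $\langle f\rangle$, the coefficients of $f$ are held fixed. In both cases $\|\hat f\|_*>0$. Indeed, $p_0^2$ is not an affine function of $e_0$, and $f_\mu$ contains the term $V'(r_0)V'(r_{-1})$, which is orthogonal to all one-site functions.

**Theorem 1.** *For either temperature, the normalized microcanonical autocorrelation function at $H=N\varepsilon$ converges, as $N\to\infty$, to*

$$C(t;\varepsilon)=C^{\hat f\hat f}(t)/\|\hat f\|_*^2 .$$

*There is $y_0>0$, independent of time, such that $C(s;\cdot)$ is holomorphic in $|z-\varepsilon|<y_0$. For $t\ge2$ and $|s|\le t$,*

$$|C(s;z)|\le Kt^3\exp\big[K(t|z-\varepsilon|^2)^{4/3}\big],\tag{6}$$

$$|\partial_\varepsilon C(s;\varepsilon)|\le K\,t^{1/2}(\log t)^{1/8}.\tag{7}$$

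**Proof.** The convergence is Lemma 2 of the Appendix. The map $\varepsilon\mapsto b$ is analytic, and $\hat f$ is a combination of fixed polynomials with analytic coefficients. So it suffices to prove (6) and (7) for $C^{fg}$, with $f,g$ fixed and $b$ in place of ε.

Each term of (5) has the form ${\rm Cov}(X,Y)$. Here $X$ and $Y$ do not depend on $b$ and involve $k\le2n+3$ sites. After adjusting constants, $\|X\|_4\le\kappa(n,t)$ and $\|Y\|_4\le Kn$.

Let $z$ be complex, with $y=|z-b|$ small. Replacing $b$ by $z$ multiplies the measure on $k$ sites by a density $w_z$ with

$$\|w_z\|_2^2=\left[\frac{Z(b)\,Z(2\,{\rm Re}\,z-b)}{|Z(z)|^2}\right]^k\le e^{Kky^2}.$$

The inequality holds because the first-order terms of the logarithm cancel. By Hölder's inequality, the analytic continuation of ${\rm Cov}(X,Y)$ is at most

$$Kn^2\exp\big[Kny^2-c\min\{n,(n/t)^4\}\big].$$

Choose $y_0$ with $Ky_0^2\le c/2$. Then Young's inequality gives

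$$Kny^2-\tfrac c2\min\{n,(n/t)^4\}\le K'(ty^2)^{4/3}.$$

The remaining factors $n^2e^{-(c/2)\min\{n,(n/t)^4\}}$ have sum at most $Kt^3$. This proves holomorphy and (6).

For (7), take $n=\lceil Mt(\log t)^{1/4}\rceil$. The derivative $-\partial_bC_n^{fg}(s)$ is the third joint cumulant of $F_n(s)$, $G_n$ and the ring energy, divided by $2n+1$. After centring, each of these three variables has $L^3$ norm $O(\sqrt n)$; for $F_n(s)$ this follows from stationarity. Hence $|\partial_bC_n^{fg}(s)|\le K\sqrt n$.

In the same way, the derivative of the increment (5) with index $m$ is at most $Km^{3/2}\kappa(m,t)$. For $M$ large, the sum of these bounds over $m\ge n$ is bounded uniformly in $t$. q.e.d.

## III. Analysis of the Threshold

We first ask how fast a relaxation time can diverge. Fix any $\varepsilon_c>0$, and put

$$\delta=|\varepsilon-\varepsilon_c|,\qquad t_\delta=\delta^{-2}|\log\delta|^{-1/4}.$$

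By (7), for each $\eta>0$ there is $c>0$ such that, for small δ,

$$|C(t;\varepsilon)-C(t;\varepsilon_c)|\le\eta\qquad\text{for }0\le t\le c\,t_\delta.\tag{8}$$

A relaxation time can be defined by the crossing of a level, by an exponential rate, or by a fit. The next theorem covers all three definitions.

**Theorem 2.** *Let $C$ be $C_{kin}$ or $C_\mu$.*

*(a) Fix $P>0$. Define the hull $h(t;\varepsilon)=\max_{t\le s\le t+P}|C(s;\varepsilon)|$ and the time $\tau^{(u)}(\varepsilon)=\inf\{t\ge0:h(t;\varepsilon)\le u\}$. Suppose that $\tau^{(u)}\to\infty$ along some sequence $\varepsilon_k\to\varepsilon_c$. Then, for every $u'<u$ and all ε near $\varepsilon_c$,*

$$\tau^{(u')}(\varepsilon)\ge c\,t_\delta .$$

*(b) Let $G(t;\varepsilon)=\int C(s;\varepsilon)\,m_t(ds)$, where $m_t$ is a signed measure on $[0,2t]$, independent of ε, of total variation at most 1. Suppose that*

$$|G(t;\varepsilon)|\le t^Me^{-t/\tau(\varepsilon)}\qquad(t\ge2,\ \varepsilon_c<\varepsilon<\varepsilon_1),$$

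*with τ non-increasing. Suppose also that $|G(t_k;\varepsilon_c)|\ge t_k^{-M}$ along a sequence $t_k\uparrow\infty$ with $t_{k+1}\le2t_k$. Then $\tau(\varepsilon)\ge c\,t_\delta$ as $\varepsilon\downarrow\varepsilon_c$.*

*(c) Suppose that, for fixed $A>0$, φ and $t_0$,*

$$\big|C(t;\varepsilon)-Ae^{-t/\tau(\varepsilon)}\cos(\Omega(\varepsilon)t+\varphi)\big|\le A/20\qquad(t\ge t_0,\ \varepsilon_c<\varepsilon<\varepsilon_1).$$

*Suppose also that $\tau\to\infty$ and $\Omega\to\Omega_c>0$ as $\varepsilon\downarrow\varepsilon_c$. Then*

$$1/\tau(\varepsilon)+|\Omega(\varepsilon)-\Omega_c|\le K\delta^2|\log\delta|^{1/4}.$$

*(d) Let $\rho_\varepsilon$ be the spectral measure of $C(\cdot\,;\varepsilon)$. The set of frequencies that are atoms of $\rho_\varepsilon$ for some $\varepsilon>0$ has Hausdorff dimension at most $1/2$.*

In (b) one may take $G=C$, or use $m_t$ to filter out a slow tail. This part allows the correlation at $\varepsilon_c$ to decay as a power, whereas (a) concerns a correlation that does not decay there.

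**Proof.** (a) Fix $t$. For large $k$ we have $h(t;\varepsilon_k)>u$, so $h(t;\varepsilon_c)\ge u$ by continuity. Now apply (8) with $\eta=(u-u')/2$.

(b) Choose $t=t_k$ within a factor 2 of $\delta^{-2}|\log\delta|^{3/4}$. By (6), $G(t;\cdot)$ is bounded by $t^K$ on the disc $|z-\varepsilon_c|<4\delta$. On the segment $[\varepsilon_c+\delta,\varepsilon_c+2\delta]$ it is bounded by $t^Me^{-t/\tau(\varepsilon_c+\delta)}$.

The two-constants theorem [15] bounds the value at the centre by the product of these two bounds, raised to the powers $1-\theta$ and θ. Here θ is the harmonic measure of the segment seen from the centre, which by scale invariance is an absolute positive constant. Therefore

$$t^{-M}\le t^{K'}e^{-\theta t/\tau(\varepsilon_c+\delta)}.$$

This gives $\tau(\varepsilon_c+\delta)\ge ct/\log t\ge c't_\delta$.

(c) Letting $\varepsilon\downarrow\varepsilon_c$ gives $|C(t;\varepsilon_c)-A\cos(\Omega_ct+\varphi)|\le A/20$ for $t\ge t_0$. Put $\zeta=1/\tau-i(\Omega-\Omega_c)$, which tends to zero. By (8) with $\eta=A/20$,

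$$\big|{\rm Re}\big[e^{i(\Omega_ct+\varphi)}(e^{-\zeta t}-1)\big]\big|\le3/20\qquad(t_0\le t\le c\,t_\delta).$$

At $t_1=1/|\zeta|$, the exponential series gives $|e^{-\zeta t_1}-1|\ge3-e>0.28$. On $[t_1,t_1+2\pi/\Omega_c]$ this factor changes by $O(|\zeta|)$, while the other factor takes every phase. So the displayed inequality fails somewhere in that interval. Hence $t_1+2\pi/\Omega_c>c\,t_\delta$, that is, $|\zeta|\le K/t_\delta$.

(d) Fix $a>0$, $\eta\in(0,1)$ and a compact interval of energies. Divide the interval into $O(1/\delta)$ pieces of length δ, and put $t=\delta^{-2+\eta}$. Let

$$k(x)=\Big(\frac{\sin(x/2)}{x/2}\Big)^2=\int_{-1}^1(1-|s|)e^{isx}\,ds .$$

By (7), for $\varepsilon,\varepsilon'$ in the same piece and any Ω,

$$\Big|\int k(t(\omega-\Omega))\,(\rho_\varepsilon-\rho_{\varepsilon'})(d\omega)\Big|\le K\delta\,t^{1/2}(\log t)^{1/8}.$$

The right side is at most $a/2$ for small δ.

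Suppose that $\rho_\varepsilon(\{\Omega\})\ge a$. Since $k(x)\le\min(1,4/x^2)$, the interval of radius $4/(t\sqrt a)$ about Ω has $\rho_{\varepsilon'}$-mass at least $a/4$. Fix one $\varepsilon'$ in each piece. At most $4/a$ such intervals can be disjoint, and a maximal disjoint family, with radii doubled, covers all such Ω.

Thus all atoms of mass at least $a$ are covered by $O(1/\delta)$ intervals of length $O(\delta^{2-\eta})$. Let $\delta\to0$, then $\eta\to0$, and take a countable union over $a$ and over energy intervals. q.e.d.

**Consequences for the fits.** Suppose that the first formula in (1) describes the hull of $C_{kin}$ with absolute error at most $1/10$, and that $\tau_1\to\infty$. Then

$$\tau^{(1/2)}\ge\tau_1\log(5/3),\qquad\tau^{(1/4)}\le\tau_1\log(20/3).$$

Part (a) therefore gives

$$\tau_1\ge c\,|\varepsilon-\varepsilon_c|^{-2}\,\big|\log|\varepsilon-\varepsilon_c|\big|^{-1/4},$$

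which contradicts (2). For $C_\mu$, with $A$ fixed and error at most $A/10$, the levels $u=1-A/4$ and $u'=1-A/2$ give the same conclusion.

By (c), a damped cosine admits no threshold, of any exponent, at a point where $d\Omega/d\varepsilon\neq0$. By (d), an undamped frequency that varies continuously over an interval of energies is constant. In particular, the infinite chain has no quasi-periodic phase with continuously shifting frequencies in these observables.

We now turn to the exponential hull itself. The energy current $j_x=-p_xV'(r_{x-1})$ satisfies $\dot e_x=j_x-j_{x+1}$. Its Drude weight is

$$D=\rho_{jj}(\{0\})=\lim_{t\to\infty}\frac1t\int_0^tC^{jj}(s)\,ds .$$

The condition $D=0$ says that the time average of the total current, normalized by the square root of the size, tends to zero in mean square. This is a minimal requirement for a strongly stochastic phase.

**Theorem 3.** *For every $\varepsilon>0$ and for $f=f_{kin}$ or $f_\mu$, we have $\partial_\varepsilon^2\langle f\rangle\ne0$ and*

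$$\liminf_{\lambda\downarrow0}\int_0^\infty e^{-\lambda t}C(t;\varepsilon)\,dt\ \ge\ c_0\,\frac{\chi^{5/2}\,(\partial_\varepsilon^2\langle f\rangle)^2}{\|\hat f\|_*^2\,\sqrt D},\tag{9}$$

*with an absolute constant $c_0>0$. If $D=0$, the left side is infinite. In that case neither $C_{kin}$ nor $C_\mu$ is integrable, and neither has an exponential hull.*

**Proof.** *Step 1: the curvatures.* Put $m(T)=\langle r^2\rangle$. Integration by parts gives $\langle rV'\rangle=T$ and $\langle r^3V'\rangle=3Tm$. Since $4V=rV'+r^2$, we obtain

$$\varepsilon=\frac{3T+m}{4},\qquad 4T^2m'=4\,{\rm Cov}(r^2,V)=2Tm+T-m-m^2 .$$

The covariance is positive, because $r^2$ and $V$ both increase with $|r|$. Differentiating the second identity twice shows that, at any zero of $m''$,

$$4T^2m'''=-4m'-2m'^2<0.$$

So once $m''$ is negative, it stays negative.

Now $m=T-\langle r^4\rangle<T$, and $m/T\to1$ as $T\to0$. Hence $m$ is not convex on any interval $(0,T_0)$. It follows that $m''<0$ everywhere, and so

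$$\partial_\varepsilon^2\langle f_{kin}\rangle=T''(\varepsilon)>0 .$$

At temperature $\tilde T$, the mean of $f_\mu$ is $(3+6m(\tilde T))(1-\tilde T/T)$. Therefore

$$\partial_\varepsilon^2\langle f_\mu\rangle=-\frac{12\,m'(T)\,T'(\varepsilon)^2+(3+6m)\,T''(\varepsilon)}{T}<0 .$$

*Step 2: a slow observable.* Fix a smooth even function ϕ supported in $[-1,1]$, with $\phi(0)=1$. Constants $K_0$ depend only on ϕ. Define

$$Q=\sum_y\phi(y/L)\,\bar e_0\bar e_y,\qquad W=\sum_y\psi(y)\,\bar e_y,\qquad\psi(y)=\phi\Big(\frac yL\Big)-\phi\Big(\frac{y+1}L\Big).$$

Independence gives $\|Q\|_*^2\le K_0\chi^2L$ for large $L$. Since $\langle\hat f\rangle=\partial_b\langle\hat f\rangle=0$, it also gives, as $L\to\infty$,

$$C^{\hat fQ}(0)\to\Gamma:=\sum_{x,y}\langle\hat f\,\bar e_x\bar e_y\rangle=\partial_b^2\langle\hat f\rangle=\chi^2\,\partial_\varepsilon^2\langle f\rangle .$$

On any large ring, summation by parts gives

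$$\frac d{dt}\sum_xQ_x=2\sum_xj_xW_x.\tag{10}$$

*Step 3: a static estimate.* Let $u$ have mean zero and $\|u\|_4\le K$, and let it be supported in $[-n,n]$ with $1\le n\le L^{1/10}$. We claim that

$$\|uW\|_*^2\le K_0\,\chi\,\big(\|u\|_*^2+o(1)\big)/L.\tag{11}$$

The terms of $W$ with $|y|\le5n$ contribute $O(n/L)=o(L^{-1/2})$ to the seminorm. Let $\tilde\psi$ be ψ with these terms removed. By independence, the squared seminorm of the rest is exactly

$$\chi\sum_x\langle u\,u_x\rangle\sum_y\tilde\psi(y)\tilde\psi(y-x)+\sum_{a,a'}\langle u\bar e_a\rangle\langle u\bar e_{a'}\rangle\sum_x\tilde\psi(x+a)\tilde\psi(a'-x).$$

The first term arises when the two factors $\bar e$ lie on the same site. The second arises when each lies in the support of the other copy of $u$.

The function ψ is $O(1/L)$ and has increments $O(1/L^2)$. Replacing the inner sums by $\sum\psi(y)^2$ and $\sum\psi(x)\psi(-x)$ therefore costs $O(n^3/L^2)=o(1/L)$ in total. Finally, $\sum\psi^2\le K_0/L$ and $(\sum_a\langle u\bar e_a\rangle)^2\le\chi\|u\|_*^2$. This proves (11).

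Taking $u=j_0$ in (10) and (11), and passing to the limit of large rings, gives

$$\int\omega^2\,\rho_{QQ}(d\omega)\le K/L.\tag{12}$$

*Step 4: low frequencies.* Fix a time $\tau>0$, and put

$$\sigma^2=\int\Big(\frac{\sin(\omega\tau/2)}{\omega\tau/2}\Big)^2\rho_{jj}(d\omega).$$

Apply Lemma 1 to each factor of $Q$, and use (5). This shows that $C^{QQ}(0)$ and $C^{QQ}(\tau)$ may be computed on the ring $\Lambda_{10L}$, with errors smaller than any power of $1/L$. On that ring, (10) gives

$$\sum_x\big(Q_x(\tau)-Q_x\big)=2\tau\sum_x\bar j_xW_x+2\int_0^\tau\sum_xj_x(s)\big(W_x(s)-W_x\big)\,ds,$$

where $\bar j=\tau^{-1}\int_0^\tau j(s)\,ds$.

Since $\dot W=\sum_y(\psi(y)-\psi(y-1))j_y$, we have $\|W(s)-W\|_4=O(L^{-3/2})$. So the last term, divided by the square root of the ring size, is $O(1/L)$ in $L^2$.

In the first term, (4) lets us replace $\bar j$ by $u=\tau^{-1}\int_0^\tau j^{[n]}(s)\,ds$, with $n=\lfloor L^{1/10}\rfloor$. The error is again smaller than any power of $1/L$, and $\|u\|_*^2\to\sigma^2$. By (11),

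$$\int4\sin^2(\omega\tau/2)\,\rho_{QQ}(d\omega)=2\big(C^{QQ}(0)-C^{QQ}(\tau)\big)\le K_0\tau^2\chi\,(\sigma^2+o(1))/L .$$

Consequently,

$$\int_{|\omega|\le1/\tau}\omega^2\,\rho_{QQ}(d\omega)\le K_0\,\chi\,(\sigma^2+o(1))/L.\tag{13}$$

*Step 5: conclusion.* By (12), the frequencies $|\omega|>1/\tau$ contribute $O(\tau L^{-1/2})$ to $C^{\hat fQ}(0)$. On the remaining frequencies, Cauchy–Schwarz and (13) give

$$\Gamma^2-o(1)\le K_0\Big(\chi^2L\lambda^2+\frac{\chi(\sigma^2+o(1))}{L}\Big)\int\frac{\rho_{\hat f\hat f}(d\omega)}{\lambda^2+\omega^2}.$$

Choose $v>\sigma/\sqrt\chi$ and $L=\lceil v/\lambda\rceil$, and let $\lambda\downarrow0$. Since $\lambda/(\lambda^2+\omega^2)=\int_0^\infty e^{-\lambda t}\cos\omega t\,dt$, we obtain

$$\liminf_{\lambda\downarrow0}\int_0^\infty e^{-\lambda t}C^{\hat f\hat f}(t)\,dt\ge\frac{\Gamma^2}{K_0\chi^2v}.$$

As $\tau\to\infty$ we have $\sigma^2\to D$, so $v$ can be taken arbitrarily close to $\sqrt{D/\chi}$. This is (9). q.e.d.

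## IV. Conclusions and Perspectives

The SST of [4] consists of a phase with exponential relaxation, bounded by a point where the decay time diverges with exponent $1/2$. Theorem 2 excludes every exponent below 2 in the thermodynamic limit, without any assumption of ergodicity or weak nonlinearity. Theorem 3 shows that, at every energy, exponential decay of $C_{kin}$ would force the energy current to be non-ergodic.

When $D=0$, Theorem 3 also proves that $C_\mu$ has a non-integrable tail, as observed in [4], and that $C_{kin}$ has one too. The curvature $T''(\varepsilon)$ vanishes for both the harmonic and the purely quartic potential, whereas the curvature of $f_\mu$ contains an additional term. This may be why the tail of $C_{kin}$ was not seen.

Several questions remain open. We have not proved that $D=0$. We have not excluded a threshold with exponent at least 2 and stationary frequency, and we do not claim that the exponent 2 is attained. Our results do not contradict a smooth crossover such as that of the Lyapunov exponent [3]. They also allow (2) to be a good fit over a range of energies that stays away from $\varepsilon_c$.

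## Appendix

The first lemma is an equilibrium light-cone estimate of the kind proved in [16]. We need it with explicit tails.

**Lemma 1.** *Consider two evolutions, each on a ring, that obey (3) inside the window $[-n,n]$ and have the same Gibbs-distributed initial data there. Let $f$ be a fixed polynomial, $q<\infty$, $n$ large, $t\ge2$ and $|s|\le t$. Then the two values of $f(s)$ differ by at most $\kappa(n,t)$ in $L^q$.*

**Proof.** The claim is trivial for $n<30t$, after enlarging $K$. Otherwise put $R=n/(30t)\ge1$. For either evolution,

$$\sup_{|s|\le t}e^{be_x(s)/4}\le e^{be_x(0)/4}+\frac b4\int_{-t}^t|\dot e_x(s)|\,e^{be_x(s)/4}\,ds .$$

By stationarity, the right side has mean at most $Kt$. Hence, outside an event of probability $Knt\,e^{-cR^4}$, both evolutions satisfy $|r_x|\le R$ and $|p_x|\le R^2$ throughout the window for $|s|\le t$.

Assume these bounds, and let $\Delta_k(s)$ be the largest difference of the $r_x(s)$ over $|x|\le k$. We have $\ddot r_x=V'(r_{x+1})-2V'(r_x)+V'(r_{x-1})$ and $|V''|\le4R^2$. So, for $k<n$ and $s\ge0$,

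$$\Delta_k(s)\le16R^2\int_0^s(s-s')\,\Delta_{k+1}(s')\,ds'.$$

Negative times are treated in the same way. Iterating from $\Delta_n\le2R$ gives, for $l\ge n/2$,

$$\Delta_{n-l}\le2R\,\frac{(4Rt)^{2l}}{(2l)!}\le2R\Big(\frac{2eRt}{l}\Big)^{2l}\le2R\,e^{-n}.$$

One integration of (3) controls the momenta. The two values of $f$ therefore differ by at most $Ke^{-n/2}$. On the exceptional event, use Hölder's inequality and stationarity. q.e.d.

The second lemma is the Lebowitz–Percus–Verlet formula [17] for time-dependent observables. Let $\nu_N$ be the microcanonical measure of the fixed-end chain.

**Lemma 2.** *The normalized autocorrelations of $\sum_xp_x^2$ and of $\Phi_N$ under $\nu_N$ converge to $C^{\hat f\hat f}(t)/\|\hat f\|_*^2$, with $f=f_{kin}$ and $f=f_\mu$ respectively.*

**Proof.** *Marginals.* Put $\xi_x=(r_x,\bar e_x)$. The measure $\nu_N$ is the product measure conditioned on

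$$(r_0,V(r_0))+\sum_{x=1}^N\xi_x=0 .$$

The density of $\xi_x$, as a function of $r$ and $e$, is proportional to $e^{-be}(e-V(r))_+^{-1/2}$. It lies in $L^{3/2}$, so its Fourier transform lies in $L^3$. The local limit theorem [18] then says that the densities of the normalized sums converge uniformly to a Gaussian density. Adding the independent vector $(r_0,V(r_0))$ does not affect this.

Consequently, on any set $I\subset\{1,\dots,N\}$ of at most $N/2$ sites, $\nu_N$ has density at most $K$ with respect to the product measure. If $|I|/N$ converges, this density equals

$$w\Big(N^{-1/2}\sum_{x\in I}\xi_x\Big)+o(1)$$

uniformly, with $w$ bounded and continuous. The bond $r_0$ is covered by exchangeability of the bonds. Since $\nu_N$ is stationary, the proof of Lemma 1 also compares the fixed-end evolution with a ring evolution on an interior window of at most $N/2$ sites.

*Sums of local functions.* Let $u$ have mean zero and support in $[-m,m]$, with $1\le m\le N/20$. Let $U$ be a sum of consecutive translates of $u$ inside the chain. Cut $U$ into eight equal blocks and apply the density bound to each. This gives

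$$\|U\|_{L^2(\nu_N)}\le K\sqrt{Nm}\,\|u\|_2.\tag{14}$$

For a fixed polynomial $u$, the same argument bounds every $L^q(\nu_N)$ norm of $U$ by $O(\sqrt N)$.

Now let $u,u'\in L^4$ be fixed local functions of mean zero, with $\sum_x{\rm Cov}(u,\xi_x)=\sum_x{\rm Cov}(u',\xi_x)=0$. Let $U,U'$ contain all but $o(N)$ of their translates. Take one block of each sum, and let $I$ be the set of sites involved.

By the central limit theorem for finitely dependent sequences, the two blocks and $\sum_I\xi_x$, divided by $\sqrt N$, are asymptotically jointly Gaussian under the product measure. By the orthogonality assumption, the blocks are asymptotically independent of $\sum_I\xi_x$. Fourth moments give uniform integrability. So the weight $w$, whose mean tends to 1, factors out of the first and second moments. Summing over blocks,

$$N^{-1}{\rm Cov}_{\nu_N}(U,U')\to\sum_x{\rm Cov}(u,u'_x).\tag{15}$$

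*Time evolution.* On the energy surface, $\sum f_x$ and $\sum\hat f_x$ differ by a constant and by boundary terms that are $O(1)$ in $L^2(\nu_N)$.

Put $n_N=\lfloor N^{1/4}\rfloor$. In $\sum\hat f_x(t)$, discard the $O(n_N)$ terms near the ends, and replace the others by translates of $\hat f^{[n_N]}(t)$. By Lemma 1, the error is $o(\sqrt N)$.

Next replace $n_N$ by a fixed $n$, telescoping through the intermediate rings. By (4) and (14), the error is at most

$$K\sqrt N\sum_{m\ge n}\sqrt m\,\kappa(m,|t|+2).$$

The function $\hat f$ is orthogonal to $\sum\bar e_x$ by construction, and to $\sum r_x$ by parity. The ring flow conserves both sums, so the same holds for $\hat f^{[n]}(t)$. Apply (15) with $u=\hat f^{[n]}(t)$ and $u'=\hat f$. Its right side differs from $C_n^{\hat f\hat f}(t)$ only through terms near $\pm n$, which vanish as $n\to\infty$ by (4). Hence

$$N^{-1}{\rm Cov}_{\nu_N}\Big(\sum f_x(t),\sum f_x\Big)\to C^{\hat f\hat f}(t).$$

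This settles the kinetic temperature.

*Rugh's observable.* Put $S_1=\Delta H$, $S_2=\|\nabla H\|^2$ and $S_3=\nabla H\cdot(\nabla^2H)\nabla H$. Then

$$\Phi_N-\frac1T=\frac{S_1-S_2/T}{S_2}-\frac{2S_3}{S_2^2}.$$

Each $S_i$ is a sum of local polynomials. Up to boundary terms, $S_1-S_2/T=\sum_x(f_\mu)_x$, and $\langle f_\mu\rangle=0$. Moreover, $S_2=Ns_2+O(\sqrt N)$ in every $L^q(\nu_N)$, with $s_2=T(1+2\langle V''\rangle)$. So the event $S_2<Ns_2/2$ has probability smaller than any power of $1/N$.

On that event $\Phi_N$ is polynomially bounded. Indeed, convexity gives $\nabla H\cdot(q,p)\ge H$, and $\|(q,p)\|^2\le4N^2H$, so $S_2\ge\varepsilon/(4N)$ on the whole energy surface. Therefore

$$\Phi_N-\frac1T=\frac1{Ns_2}\sum_x(f_\mu)_x+O(1/N)\qquad\text{in }L^2(\nu_N),$$

and the preceding limit applies. q.e.d.
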